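\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lp}{\Lambda_{\mathrm{plane}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Minimizing clusters with a prescribed blowdown via calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

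\begin{abstract}
Neumayer, Novack \& Skorobogatova proved that an area-minimizing hypercone which has an isolated singularity or is cylindrical, and which satisfies a strict energy inequality, is the blowdown of a locally minimizing $(1,2)$-cluster, with a rate of convergence. We give a short proof by the direct method. Subtracting the Hardt--Simon calibration from the cluster perimeter leaves a nonnegative energy, which we minimize once, in the whole space and with no boundary condition. Wulff's inequality prevents loss of volume at infinity. No regularity theory or classification of clusters is used.

A separate computation shows that all of these cones satisfy the energy inequality. In particular, locally minimizing $(1,2)$-clusters other than the lens exist in every ambient dimension $n+1\geq 8$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A $(1,2)$-cluster $\X=(\X(1),\X(2),\X(3))$ divides $\R^{n+1}$ into three chambers of locally finite perimeter, the first of positive finite volume and the other two of infinite volume. Its perimeter in a Borel set $U$ is
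\[
\Pcal(\X;U):=\frac12\sum_{i=1}^3P(\X(i);U)\,.
\]
The cluster is \emph{locally minimizing} if $\Pcal(\X;B_\rho)\le\Pcal(\X';B_\rho)$ for all $\rho>0$ and all $\X'$ that have the same chamber volumes as $\X$ and agree with it outside a compact subset of $B_\rho$.

This notion is due to Alama, Bronsard \& Vriend \cite{ABV}. The model example is the standard lens, whose first chamber is bounded by two spherical caps meeting a flat exterior interface at angles of $2\pi/3$. Bronsard \& Novack \cite{BN} proved that it is the only local minimizer when $n+1\le7$, and the only one with planar growth in any dimension. Local minimizers with a singular blowdown were found by Bronsard, Neumayer, Novack \& Skorobogatova \cite{BNNS} for $8\le n+1\le2700$, and independently by Novaga, Paolini \& Tortorelli \cite{NPT} for $n+1=8$. Neither construction determines the blowdown, which leaves the following problem.

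\begin{question}\label{q}
Which area-minimizing hypercones occur as the blowdown of the exterior interface $\partial\X(2)\cap\partial\X(3)$ of a locally minimizing $(1,2)$-cluster?
\end{question}

Neumayer, Novack \& Skorobogatova \cite{NNS} gave a sufficient condition. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Main results}
We consider area-minimizing hypercones of the form
\begin{equation}\label{e:cone}
C=C'\times\R^m\subset\R^{n+1-m}\times\R^m\,,\qquad m\ge0\,,\qquad \operatorname{sing}C'=\{0\}\,.
\end{equation}
Thus $C$ has an isolated singularity if $m=0$ and is cylindrical if $m\geq1$. We write $x=(x',x'')$ in this splitting and set $Z_r:=\{|x'|\ge r\}$, so that $Z_r=B_r^c$ when $m=0$. Let $0<\gamma_1^-\le\gamma_1^+$ be the decay exponents of the positive homogeneous Jacobi fields on $C'$; see Section~\ref{s:prelim}. As in \cite{BNNS,NNS}, define
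\[
\Lambda_C:=\inf\big\{P(E)-\Hcal^n(C\cap E^{(1)})\ :\ E\text{ bounded and of finite perimeter},\ |E|=1\big\}\,.
\]
The corresponding constant for a hyperplane is that of the lens: with $e$ a unit vector,
\begin{equation}\label{e:lens}
\Lp=\frac{P(W)-\Hcal^n(W\cap e^\perp)}{|W|^\alpha}\,,\qquad W:=B_1(e/2)\cap B_1(-e/2)\,,\qquad\alpha:=\frac n{n+1}\,.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{NNS}}]\label{t:main}
Let $C$ be as in \eqref{e:cone} and assume $\Lambda_C<\Lp$. Then there is a locally minimizing $(1,2)$-cluster $\X$ whose exterior interface $\Sigma:=\partial\X(2)\cap\partial\X(3)$ has $C$ as its unique blowdown. Moreover, there are $R_0,C_0>0$ and $C_1\ge0$ such that
\begin{equation}\label{e:rate}
\dist_\Hcal(\Sigma\cap Z_r,\,C\cap Z_r)\le r^{-\gamma_1^-}(C_0+C_1\log r)\qquad\text{for all }r\ge R_0\,,
\end{equation}
where $\dist_\Hcal$ is the Hausdorff distance. If $C'$ is strictly stable, one can take $C_1=0$. If the Hardt--Simon leaves of $C'$ decay at the fast rate, the right-hand side can be replaced by $C_0r^{-\gamma_1^+}$.
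\end{theorem}

\begin{remark}
In \cite{NNS} the estimate is printed with $B_r^c$ also when $m\ge1$. It is derived there solely from the confinement of $\Sigma$ between two Hardt--Simon leaves. For $m\geq1$ these leaves are invariant along the spine $\{0\}\times\R^m$, and they approach $C$ only as $|x'|\to\infty$. We therefore read $r$ as the distance from the spine. We prove the same confinement (Lemma~\ref{l:trap}), and claim no decay in the direction of the spine.
\end{remark}

The hypothesis $\Lambda_C<\Lp$ was checked in \cite{BNNS}, partly by computer, for certain Lawson cones with $n+1\le2700$. It was checked in \cite[Theorem 1.6]{NNS} for the Simons cones $C_{k,k}$, $k\geq3$, and for $C_{3,3}\times\R$. Our second result, which is not used in the proof of the first, shows that it is automatic.

\begin{theorem}\label{t:strict}
Every cone $C$ as in \eqref{e:cone} satisfies $\Lambda_C<\Lp$.
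\end{theorem}

So all of these cones occur in Question~\ref{q}. Taking $C=C_{3,3}\times\R^{n-7}$, which is area-minimizing by \cite{BDGG}, gives a local minimizer other than the lens whenever $n+1\ge8$. We do not revisit the infinite families of minimizers constructed for Lawson cones in \cite[Theorem 1.8]{NNS}.

\subsection{Outline of proofs}
The argument of \cite{NNS} starts from penalized boundary value problems on large balls. It needs uniform density estimates for their solutions, and a proof that minimality passes to the limit. A piece that escapes to infinity is identified by means of the maximum principle and the classification in \cite{BN}. That piece is then cut out, and the construction is restarted with the remaining volume.

These steps disappear if one changes the functional. The unit normal $\xi$ to the Hardt--Simon foliation is divergence free. Replacing the area of $\partial A$ by $\int_{\partial A}(1-\xi\cdot\nu_A)$ therefore does not affect local minimality, while it makes every leaf cost nothing. This leads to a nonnegative energy $\Ecal$ which scales like area, and which we minimize over \emph{all} partitions with $|\X(1)|=1$. Since nothing is prescribed at infinity, any limit of competitors is again a competitor after scaling. Far from the spine $\xi$ is nearly constant, and for a constant field the energy dominates an anisotropic perimeter whose Wulff shape is the lens. Escaping is thus too expensive, and a minimizer exists (Section~\ref{s:compact}). Its first chamber is bounded, and truncating the other two along a pair of leaves does not raise the energy (Section~\ref{s:main}).

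Several ingredients are borrowed. The comparison with the lens, combined with the concavity of $v^\alpha$, comes from \cite{BNNS,NPT}, and the idea of confining the cluster between leaves comes from \cite{NNS}. Calibrating a cone by a foliation goes back to \cite{BDGG}. For a single set, the resulting formula for the perimeter deficit appears in \cite[Proposition 4.1]{DPM} and, for the Hardt--Simon field, in \cite{Niu}. We use the standard form of concentration compactness in which cubes are ordered by volume, as in \cite[Section 4]{CGN}, and a differential inequality in the manner of Almgren \cite{Alm}. Reduction to Wulff's inequality is familiar in capillarity; see for instance \cite{KS,LXZ}. What is new here is the global minimization of $\Ecal$.

For Theorem~\ref{t:strict} we bend a small lens to fit $C$ at a curved point and expand the energy to second order, in the spirit of Aubin's test functions for the Yamabe problem \cite{Aubin}.

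\section{Notation and Preliminaries}\label{s:prelim}

\subsection{Sets of finite perimeter}
We follow \cite{Maggi}: $\partial^*A$ is the reduced boundary, $\nu_A$ the outer normal, and $A^{(t)}$ the set of points of density $t$. Sets are identified up to Lebesgue null sets, and $\partial A=\overline{\partial^*A}$. A \emph{partition} is a triple $\X$ of sets of locally finite perimeter, possibly empty, that partition $\R^{n+1}$. Besides compactness, lower semicontinuity and the (relative) isoperimetric inequality, we use three standard facts.

\begin{itemize}
\item[(F1)] Up to $\Hcal^n$-null sets, $\partial^*(A\cap F)$ is the disjoint union of $\partial^*A\cap F^{(1)}$, $\partial^*F\cap A^{(1)}$ and $\{\nu_A=\nu_F\}$, with the normal inherited from $A$ or $F$. Unions and differences follow by taking complements \cite[Theorem 16.3]{Maggi}.
\item[(F2)] Given a partition, $\Hcal^n$-a.e.\ point either has density one for some chamber, or lies in the reduced boundaries of exactly two chambers, whose normals there are opposite \cite[Theorem 4.17]{AFP}.
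\item[(F3)] (Wulff's inequality \cite[Theorem 20.8]{Maggi}.) If $W\ni0$ is bounded, open and convex, and $E$ has finite volume and perimeter, then
\[
\int_{\partial^*E}\sup_{z\in W}(z\cdot\nu_E)\,d\Hcal^n\ge(n+1)|W|^{1-\alpha}|E|^\alpha\,.
\]
\end{itemize}

\subsection{The Hardt--Simon foliation}
Let $K$ be one of the two components of $\R^{n+1}\setminus C$, and suppose first that $m=0$. If $\lambda_1<0$ is the lowest eigenvalue of $-\Delta-|A|^2$ on the link of $C$, then
\[
\gamma_1^\pm=\tfrac{n-2}2\pm\sqrt{\big(\tfrac{n-2}2\big)^2+\lambda_1}\,,
\]
and $C$ is \emph{strictly stable} when $\gamma_1^-<\gamma_1^+$.

\begin{theorem}[{\cite[Theorem 2.1 and (1.9)]{HS}}]\label{t:HS}
There are open sets $K_{-1}\subset K\subset K_1$ whose boundaries $T_{\pm1}$ are smooth, properly embedded minimal hypersurfaces disjoint from $C$, with the following properties.
\begin{itemize}
\item[(i)] Each ray from the origin that is not contained in $C$ meets $T_{-1}\cup T_1$ exactly once, and transversally.
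\item[(ii)] Outside a bounded set, $T_{\pm1}$ is a normal graph $\{y\pm u_\pm(y)\nu_K(y)\}$ over the end of $C$, where $u_\pm>0$, $|\nabla u_\pm|\to0$ and $u_\pm(y)=O(h(|y|))$ as $|y|\to\infty$.
\end{itemize}
Here $h(r)=r^{-\gamma_1^-}$ if $C$ is strictly stable, and $h(r)=r^{-\gamma_1^-}\log r$ otherwise.
\end{theorem}

The leaves \emph{decay at the fast rate} if (ii) holds with $h(r)=r^{-\gamma_1^+}$, and in that case we use this $h$ instead. When $m\ge1$, we apply the theorem to $C'$ and take products with $\R^m$. For $\lambda>0$ put
\[
K_{\pm\lambda}:=\lambda K_{\pm1}\,,\qquad T_{\pm\lambda}:=\partial K_{\pm\lambda}\,,\qquad N_\lambda:=K_\lambda\setminus\overline{K_{-\lambda}}\,,
\]
and let $K_0:=K$, $T_0:=C$. The leaves $T_\lambda$, $\lambda\in\R$, partition $\R^{n+1}$. The open sets $N_\lambda$ decrease to $C$ as $\lambda\downarrow0$ and increase to $\R^{n+1}$ as $\lambda\uparrow\infty$.

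\subsection{The calibration}
The spine $V:=\{x'=0\}$ is $\Hcal^n$-null. On its complement define a unit vector field by $\xi:=\nu_{K_\lambda}$ on $T_\lambda$. Note that $\xi(x)$ depends only on $x'/|x'|$. The next lemma is well known; we include the proof.

\begin{lemma}
The field $\xi$ is continuous on $\R^{n+1}\setminus V$. For every set $A$ of locally finite perimeter,
\begin{equation}\label{e:GG}
\int_{\partial^*A}\varphi\,\xi\cdot\nu_A\,d\Hcal^n=\int_A\xi\cdot\nabla\varphi\,dx\qquad\text{for all }\varphi\in C^1_c(\R^{n+1})\,.
\end{equation}
\end{lemma}

\begin{proof}
Off $C$, the field is smooth by Theorem~\ref{t:HS}(i), and it is divergence free because the leaves are minimal. If $\lambda_jy_j\to x\in C\setminus V$ with $\lambda_j>0$ and $y_j\in T_{\pm1}$, then $|y_j'|\to\infty$, since $T_{\pm1}$ is closed and disjoint from $C$. Hence $\xi(\lambda_jy_j)=\xi(y_j)\to\nu_K(x)$ by (ii). This proves continuity.

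By the divergence theorem in $K_{-\lambda}$ and in $K_\lambda^c$,
\[
\int_{N_\lambda^c}\xi\cdot\nabla\varphi\,dx=\int_{T_{-\lambda}}\varphi\,d\Hcal^n-\int_{T_\lambda}\varphi\,d\Hcal^n\,.
\]
By (ii), both integrals on the right tend to $\int_C\varphi\,d\Hcal^n$ as $\lambda\downarrow0$. So $\Div\xi=0$ in the sense of distributions on $\R^{n+1}$, and \eqref{e:GG} holds for the mollifications of $\xi$. These are bounded and converge to $\xi$ at every point outside $V$, so dominated convergence gives \eqref{e:GG}.
\end{proof}

\section{Compactness for the calibrated energy}\label{s:compact}

Call a vector field $\zeta$ \emph{admissible} if it is a translate of $\xi$ or a constant unit vector. Every such field satisfies \eqref{e:GG}. For a set $A$ of locally finite perimeter and a partition $\X$, define the nonnegative Radon measures
\begin{align*}
\tau_\zeta(A;U)&:=\int_{U\cap\partial^*A}(1-\zeta\cdot\nu_A)\,d\Hcal^n\,,\\
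\Ecal_\zeta(\X;U)&:=\tfrac12\big[P(\X(1);U)+\tau_\zeta(\X(2);U)+\tau_\zeta(\X(3)^c;U)\big]\,.
\end{align*}
We omit $\zeta$ when $\zeta=\xi$, and $U$ when $U=\R^{n+1}$. By the definition of $\xi$, we have $\tau(K_\lambda)=0$ for all $\lambda\in\R$. Our variational problem is
\begin{equation}\label{e:mu}
\mu:=\inf\big\{\Ecal(\X)\ :\ \X\text{ a partition with }|\X(1)|=1\big\}\,.
\end{equation}

\begin{lemma}\label{l:basic}
{\rm(i)} If $\Ecal(\X)<\infty$ and $\X'$ agrees with $\X$ outside a compact subset of $B_\rho$, then
\[
\Ecal(\X')-\Ecal(\X)=\Pcal(\X';B_\rho)-\Pcal(\X;B_\rho)\,.
\]
{\rm(ii)} Let $\zeta_k,\zeta$ be admissible with $\zeta_k\to\zeta$ a.e., and suppose $\sup_k\Ecal_{\zeta_k}(\X_k)<\infty$. Then, along a subsequence, $\X_k$ converges in $L^1_{\rm loc}$ to a partition $\Y$, and $\Ecal_\zeta(\Y;U)\le\liminf_k\Ecal_{\zeta_k}(\X_k;U)$ for all open $U$.
\end{lemma}

\begin{proof}
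For $\varphi\in C_c^1(\R^{n+1})$, \eqref{e:GG} gives
\begin{equation}\label{e:null}
\int\varphi\,d\Ecal_\zeta(\X;\cdot)=\int\varphi\,d\Pcal(\X;\cdot)-\frac12\int\big(1_{\X(2)}+1_{\X(3)^c}\big)\,\zeta\cdot\nabla\varphi\,dx\,.
\end{equation}
For (i), take $\varphi=1$ on $B_\rho$, so that the last term is the same for $\X$ and $\X'$, and subtract. For (ii), the last term is at most $\|\nabla\varphi\|_{L^1}$ in absolute value. The perimeters of the $\X_k$ are therefore locally bounded, and a subsequence converges. Along it the last term converges, while the perimeter term is lower semicontinuous if $\varphi\ge0$. Now take the supremum over $\varphi\in C^1_c(U;[0,1])$.
\end{proof}

\begin{lemma}\label{l:iso}
We have $0<\mu\le\Lambda_C$. Moreover, every partition with $|\X(1)|<\infty$ satisfies
\begin{align}
\Ecal_\zeta(\X)&\ge\mu\,|\X(1)|^\alpha&&\text{if $\zeta$ is a translate of $\xi$,}\label{e:scale}\\
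\Ecal_\zeta(\X)&\ge\Lp\,|\X(1)|^\alpha&&\text{if $\zeta$ is a constant unit vector.}\label{e:wulff}
\end{align}
\end{lemma}

\begin{proof}
Since $\Ecal(\X)\ge\frac12P(\X(1))$, the isoperimetric inequality gives $\mu>0$. If $E$ is a competitor for $\Lambda_C$, then $(E,K\setminus E,K^c\setminus E)$ is a compact perturbation of $(\emptyset,K,K^c)$, which has zero energy. By Lemma~\ref{l:basic}(i) and (F1), its energy equals
\[
P(E)-\Hcal^n(C\setminus E^{(0)})\le P(E)-\Hcal^n(C\cap E^{(1)})\,.
\]
Hence $\mu\le\Lambda_C$. As $\xi$ is $0$-homogeneous, $\Ecal(t\X)=t^n\Ecal(\X)$ for $t>0$, and \eqref{e:scale} follows by translating and scaling.

Now let $\zeta=e$ be constant and let $W$ be the lens in \eqref{e:lens}. Since $W\subset B_1(\pm e/2)$, every unit vector $\nu$ satisfies $\sup_{z\in W}z\cdot\nu\le1-\frac12|e\cdot\nu|$. We may assume that $E:=\X(1)$ has finite perimeter. By (F2), the density of $\Ecal_e(\X;\cdot)$ on $\partial^*E$ is $1\pm\frac12e\cdot\nu_E$. So (F3) gives
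\[
\Ecal_e(\X)\ge\int_{\partial^*E}\big(1-\tfrac12|e\cdot\nu_E|\big)\,d\Hcal^n\ge(n+1)|W|^{1-\alpha}|E|^\alpha\,.
\]
On the two caps of $\partial W$ we have $x\cdot\nu_W=1-\frac12|e\cdot\nu_W|$, and each cap projects bijectively onto $W\cap e^\perp$. Thus
\[
(n+1)|W|=\int_{\partial W}x\cdot\nu_W\,d\Hcal^n=P(W)-\Hcal^n(W\cap e^\perp)=\Lp|W|^\alpha\,,
\]
which proves \eqref{e:wulff}.
\end{proof}

\begin{proposition}\label{p:exist}
If $\mu<\Lp$, then the infimum in \eqref{e:mu} is attained.
\end{proposition}

\begin{proof}
Let $\X_k$ be a minimizing sequence. The sets $E_k:=\X_k(1)$ have volume one and bounded perimeter.

\smallskip
\noindent\emph{Step 1: concentrations.} Tile $\R^{n+1}$ by cubes of side $2$ centered on a fixed lattice. For each $k$, list distinct cubes $Q_{k,1},Q_{k,2},\dots$, with centers $z_{k,j}$, so that the volumes $a_{k,j}:=|E_k\cap Q_{k,j}|$ are nonincreasing in $j$ and sum to one. Then $a_{k,j}\le1/j$. Since $E_k$ fills at most half of any cube, the relative isoperimetric inequality gives $\sum_ja_{k,j}^\alpha\le c(n)P(E_k)\le M$, with $M$ independent of $k$. Therefore
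\begin{equation}\label{e:tail}
\sum_{j>J}a_{k,j}\le MJ^{\alpha-1}\qquad\text{for all $k$ and $J$}.
\end{equation}

Fix $j$. Along a subsequence, either $z_{k,j}'$ is constant, or $|z_{k,j}'|\to\infty$ and $z'_{k,j}/|z'_{k,j}|$ converges. Since $\xi$ is a continuous function of $x'/|x'|$, the fields $\xi(\cdot+z_{k,j})$ then converge a.e.\ to an admissible field $\zeta_j$: a translate of $\xi$ in the first case, and a constant in the second. By Lemma~\ref{l:basic}(ii) and a diagonal argument, we may assume that this holds for all $j$, that $\X_k-z_{k,j}$ converges to a partition $\Y_j$, and that each distance $|z_{k,i}-z_{k,j}|$ either stays bounded or tends to infinity.

Declare $i\sim j$ when this distance stays bounded, and let $I$ consist of the least index in each equivalence class. Given $J$, for all large $R$ and then all large $k$, the balls $B_R(z_{k,i})$ with $i\in I$, $i\le J$ are disjoint and cover $Q_{k,1},\dots,Q_{k,J}$. Letting $k\to\infty$, we obtain from \eqref{e:tail} and Lemma~\ref{l:basic}(ii) that
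\[
1-MJ^{\alpha-1}\le\sum_{i\in I,\ i\le J}|\Y_i(1)\cap B_R|\le1\,,\qquad\sum_{i\in I,\ i\le J}\Ecal_{\zeta_i}(\Y_i;B_R)\le\mu\,.
\]

\smallskip
\noindent\emph{Step 2: one concentration is a minimizer.} Put $v_i:=|\Y_i(1)|$, and send $R\to\infty$ and then $J\to\infty$. By Lemma~\ref{l:iso} and $\mu<\Lp$,
\[
\sum_{i\in I}v_i=1\,,\qquad\mu\sum_{i\in I}v_i^\alpha\le\sum_{i\in I}\Ecal_{\zeta_i}(\Y_i)\le\mu\,.
\]
Since $\mu>0$ and $v^\alpha>v$ on $(0,1)$, some $v_i$ equals $1$. For this index $\Ecal_{\zeta_i}(\Y_i)\le\mu<\Lp$, so $\zeta_i$ is not constant, by \eqref{e:wulff}. Hence $\zeta_i$ is a translate of $\xi$, and the corresponding translate of $\Y_i$ is a minimizer.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Assume $\Lambda_C<\Lp$. By Lemma~\ref{l:iso} and Proposition~\ref{p:exist}, the problem \eqref{e:mu} has a minimizer.

\begin{lemma}\label{l:trap}
There are a minimizer $\X$ of \eqref{e:mu} and $\lambda>0$ such that $\X(1)$ is bounded and
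\begin{equation}\label{e:trap}
K_{-\lambda}\subset\X(2)\subset\X(3)^c\subset K_\lambda\,.
\end{equation}
\end{lemma}

\begin{proof}
Write a minimizer as $(E,A_0,A_1^c)$. Then $A_1=A_0\cup E$ and $2\mu=P(E)+\tau(A_0)+\tau(A_1)$.

\smallskip
\noindent\emph{Step 1: $E$ is bounded.} Let $G:=E\setminus B_r$ and $w(r):=|G|$. For a.e.\ $r$, the sphere $\partial B_r$ carries no perimeter of any chamber, and $\sigma:=\Hcal^n(E^{(1)}\cap\partial B_r)=-w'(r)$. Give $G$ to either of the other two chambers:
\[
\X':=(E\cap B_r,\ A_0\cup G,\ A_1^c)\,,\qquad\X'':=(E\cap B_r,\ A_0,\ (A_1\setminus G)^c)\,.
\]
The set $A_0\cup G$ agrees with $A_0$ inside $B_r$ and with $A_1$ outside, and the reverse is true of $A_1\setminus G$. By (F1) and (F2), the reduced boundaries of both sets meet $\partial B_r$ in $E^{(1)}\cap\partial B_r$, and their normals there are opposite. Hence
\[
\tau(A_0\cup G)+\tau(A_1\setminus G)=\tau(A_0)+\tau(A_1)+2\sigma\,.
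\]
Also $P(E\cap B_r)=P(E)-P(G)+2\sigma$. These two identities give
\[
\Ecal(\X')+\Ecal(\X'')=2\mu-P(G)+3\sigma\,.
\]
By \eqref{e:scale}, the left-hand side is at least $2\mu(1-w)^\alpha\ge2\mu(1-w)$. With $c_n>0$ the isoperimetric constant, we find
\[
-3w'\ge P(G)-2\mu w\ge c_nw^\alpha-2\mu w\,.
\]
Since $w(r)\to0$, it follows that $-w'\ge c_nw^\alpha/6$ for a.e.\ large $r$. If $w$ never vanished, the positive function $w^{1-\alpha}$ would eventually decrease at a fixed linear rate, which is impossible. So $E$ is bounded.

\smallskip
\noindent\emph{Step 2: truncation.} Choose $\lambda$ with $E\subset N_\lambda$, and set $\hat A_i:=(A_i\cup K_{-\lambda})\cap K_\lambda$ for $i=0,1$. By (F1), both $\tau(A\cup F)$ and $\tau(A\cap F)$ are at most $\tau(A)+\tau(F)$, for any sets $A,F$ of locally finite perimeter. As $\tau(K_{\pm\lambda})=0$, we get $\tau(\hat A_i)\le\tau(A_i)$. Moreover $\hat A_0\subset\hat A_1$ and $\hat A_1\setminus\hat A_0=E$. Thus $\X:=(E,\hat A_0,\hat A_1^c)$ is again a minimizer, and it satisfies \eqref{e:trap}.
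\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\X$ and $\lambda$ from Lemma~\ref{l:trap}. By \eqref{e:trap}, the chambers $\X(2)$ and $\X(3)$ have infinite volume, so $\X$ is a $(1,2)$-cluster. It is locally minimizing by Lemma~\ref{l:basic}(i). Since $K_{-\lambda/\rho}\subset\X(2)/\rho\subset K_{\lambda/\rho}$, we have $\X(2)/\rho\to K$ in $L^1_{\rm loc}$ as $\rho\to\infty$, and likewise $\X(3)/\rho\to K^c$. So $C$ is the unique blowdown.

It remains to read off the rate from $\Sigma\subset\overline{N_\lambda}$. By Theorem~\ref{t:HS}(ii), there is $c>0$ such that the following holds for large $R$. Through each $y\in C\cap Z_R$ passes a closed segment $S_y$, normal to $C$, that joins $T_{-\lambda}$ to $T_\lambda$ and has length at most $c\,h(|y'|)\le1$; and these segments cover $\overline{N_\lambda}\cap Z_{2R}$. Fix such an $R\ge1$ with $\X(1)\Subset B_R$ and $h$ decreasing on $[R,\infty)$, and let $r\ge2R$.

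Suppose $y\in C\cap Z_r$. Then $S_y\subset Z_r$, because $\nu_K(y)\perp(y',0)$. Every neighborhood of $S_y$ meets both $\X(2)$ and $\X(3)$ in positive measure, by \eqref{e:trap}. Near $S_y$ these two chambers are complementary, so $1_{\X(2)}$ is locally a.e.\ constant off $\Sigma$. As $S_y$ is connected, it must meet $\Sigma$. Hence $\dist(y,\Sigma\cap Z_r)\le c\,h(r)$.

Suppose $x\in\Sigma\cap Z_r$. Then $x\in S_y$ for some $y$ with $|y'|\ge r-1\ge r/2$. The point $(|x'|\,y'/|y'|,\,y'')$ belongs to $C\cap Z_r$ and lies within $|x-y|$ of $y$. Hence $\dist(x,C\cap Z_r)\le2c\,h(r/2)$.

Together these bounds give $\dist_\Hcal(\Sigma\cap Z_r,C\cap Z_r)=O(h(r))$. By the definition of $h$, this is \eqref{e:rate} along with both of its refinements.
\end{proof}

\section{Proof of Theorem \ref{t:strict}}

\noindent\emph{Step 1: the competitor.} The link of $C'$ is not an equator, so $C$ has a regular point $p$ at which its second fundamental form is nonzero. In suitable orthonormal coordinates $(y,t)\in\R^n\times\R$, the set $C-p$ is, near the origin, the graph of a smooth function $u=q+O(|y|^3)$. Here $q$ is a nonzero quadratic form, and $\Delta q=0$ by minimality. On the disc $D:=\{|y|<\sqrt3/2\}$, put
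\[
s:=\sqrt{1-|y|^2}\,,\qquad g:=s-\tfrac12\,,\qquad u_\e(y):=\frac{u(\e y)}{\e}\,,\qquad v_\e:=\frac{u_\e}{4s^2}\,,\qquad v:=\frac q{4s^2}\,.
\]
The lens is $W=\{y\in D,\ |t|<g(y)\}$. For small $\e>0$ the graph of $u_\e$ lies in $C_\e:=(C-p)/\e$, and
\[
u_\e=\e q+O(\e^2)\,,\qquad v_\e=\e v+O(\e^2)\qquad\text{in }C^1(\overline D)\,.
\]
Our competitor is the open set
\[
E_\e:=\{(y,t)\ :\ y\in D,\ |t-v_\e(y)|<g(y)\}\,,
\]
which has volume $|W|$. For small $\e$ it contains the graph of $u_\e$ over $D$, because
\[
|u_\e-v_\e|=|u_\e|\,\frac{s+\frac12}{s^2}\,g\le4|u_\e|\,g<g\,.
\]
Since $C$ is a cone, translating and scaling in the definition of $\Lambda_C$ gives
\begin{equation}\label{e:test}
\Lambda_C|W|^\alpha\le P(E_\e)-\Hcal^n(C_\e\cap E_\e)\le\int_D\Big(\sum_\pm\sqrt{1+|\nabla g\pm\nabla v_\e|^2}-\sqrt{1+|\nabla u_\e|^2}\Big)\,dy\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: the second-order term.} At the point $\nabla g=-y/s$, the Hessian of $z\mapsto\sqrt{1+|z|^2}$ is $s(\mathrm{Id}-y\otimes y)$. The first-order terms in \eqref{e:test} cancel, so by \eqref{e:lens} its right-hand side equals $\Lp|W|^\alpha+\e^2L+O(\e^3)$, where
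\[
L:=\int_Ds\,\big(\nabla v-(y\cdot\nabla v)\,y\big)\cdot\nabla v\,dy-\frac12\int_D|\nabla q|^2\,dy\,.
\]
Using $\nabla s=-y/s$, $y\cdot\nabla q=2q$ and $\Delta q=0$, we compute
\[
\nabla v=\frac{\nabla q}{4s^2}+\frac{q\,y}{2s^4}\,,\qquad y\cdot\nabla v=\frac q{2s^4}\,,\qquad s\big(\nabla v-(y\cdot\nabla v)\,y\big)=\frac{\nabla q}{4s}\,,\qquad\Div\frac{\nabla q}{4s}=\frac q{2s^3}\,.
\]
Now integrate both terms of $L$ by parts. On $\partial D$ we have $s=\frac12$ and $v=q$, so the two boundary terms both equal $\frac12\int_{\partial D}q\,\partial_\nu q$ and cancel. What remains is
\[
L=-\int_Dv\,\frac q{2s^3}\,dy=-\int_D\frac{q^2}{8s^5}\,dy<0\,.
\]
Taking $\e$ small in \eqref{e:test} yields $\Lambda_C<\Lp$.\qed

\end{document}
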